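\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\mom}[1]{\langle |X|^{#1}(T)\rangle_x}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Optimal logarithmic quantum dynamical bounds]{Optimal logarithmic quantum dynamical bounds for quasiperiodic Schr\"odinger operators with Gevrey potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal power of $\ln T$ in phase-uniform transport bounds for one-frequency Schr\"odinger operators with potential in the Gevrey class $G^\sigma$ and uniformly positive Lyapunov exponent. For an explicit set of frequencies of full measure, it equals $1$ when $\sigma\le2$ and $\sigma$ when $\sigma>2$. For $\nu$ frequencies we obtain the power $\nu\sigma$ and show that it is optimal when $\sigma>1+1/\nu$. The upper bounds, including one for the skew-shift, need neither large coupling nor transversality.
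\end{abstract}

\maketitle

\section{Introduction}

A positive Lyapunov exponent does not keep a wave packet in place for every phase. For even quasiperiodic potentials, for instance, a generic phase has no eigenvalues \cite{JS}. What can hold for every phase is very slow transport. We study how slow it must be for the operators
\begin{equation}\label{op}
(H_x\psi)(n)=\psi(n+1)+\psi(n-1)+f(T_\omega^nx)\psi(n)
\end{equation}
on $\ell^2(\Z)$, where $T_\omega$ is a shift or a skew-shift of $\T^\nu$ and $f$ is a real function in the Gevrey class $G^\sigma(\T^\nu)$, $\sigma\ge1$.

Sub-polynomial growth of the moments of the position operator was proved in \cite{DT,JM,HJ}. Jitomirskaya and Powell \cite{JP} bounded the $p$-th moment by $(\ln T)^{\gamma p+\epsilon}$. Their exponent for one frequency is $\gamma=1+\sigma$, under a transversality condition on $f$. For multifrequency Gevrey potentials and for the skew-shift they also require large coupling.

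Several improvements have followed. For one frequency with Diophantine exponent $A$ and $\sigma<2$, Shamis and Sodin \cite{SS} obtained $\gamma=A\sigma/(2-\sigma)$, and noted that the factor $A$ can be removed. For analytic one-frequency potentials one can take $\gamma=1$, and Liu and Wang recently proved that this is sharp; see \cite{LW} and the references there. For analytic potentials on $\T^\nu$, positivity of the Lyapunov exponent gives $\gamma=\nu^3A^2$ \cite{SS}, and large coupling gives $\gamma=\nu$ for almost every frequency \cite{LPT}. Long-range operators over the skew-shift are treated in \cite{SS,LPW}. To our knowledge, the optimal exponent was not known in any non-analytic Gevrey class. Here we determine it for one frequency and all $\sigma$, and for $\nu$ frequencies and $\sigma>1+1/\nu$.

To state the results, let $(e_n)$ be the standard basis of $\ell^2(\Z)$ and, as in \cite{JP}, put
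\[
a_x(n,T)=\frac1T\int_0^\infty e^{-2t/T}\sum_{j=0,1}|\langle e_n,e^{-itH_x}e_j\rangle|^2\,dt,
\qquad
\mom p=\sum_n(1+|n|)^pa_x(n,T),
\]
\[
\beta^+_{\ln}(p)=\limsup_{T\to\infty}\frac{\ln\mom p}{p\ln\ln T},\qquad
\beta^-_{\ln}(p)=\liminf_{T\to\infty}\frac{\ln\mom p}{p\ln\ln T}.
\]
We write $L(E)$ for the Lyapunov exponent and $\inf L$ for its infimum over $\R$. The arithmetic conditions are defined in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:one}
Let $T_\omega$ be the shift on $\T$, let $f\in G^\sigma(\T)$, and let $p>0$.
\begin{enumerate}
\item Suppose that $L(E)>0$ for all $E\in\R$. If $\sigma<2$ and $\omega$ is Diophantine, or if $\sigma=2$ and $\omega\in RDC$, then
\[
\sup_x\mom p\le C_p(\ln T)^p\qquad(T\ge2).
\]
\item Let $\sigma\ge1$ be arbitrary and suppose that $\inf L>0$. Then, for every $x$,
\[
\beta^-_{\ln}(p)\le\sigma\ \text{ if $\omega$ is irrational},\qquad
\beta^+_{\ln}(p)\le\max\{\sigma,A(\sigma-1)\}\ \text{ if }\omega\in DC(A).
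\]
\end{enumerate}
\end{theorem}

On higher-dimensional tori we remove the large coupling and transversality assumptions from Theorems 1.3 and 1.4 of \cite{JP}.

\begin{theorem}\label{thm:multi}
Let $\nu>1$, $f\in G^\sigma(\T^\nu)$, $\omega\in DC(A)$ and $\inf L>0$. For every $x$ and $p>0$,
\begin{enumerate}
\item $\beta^+_{\ln}(p)\le A\sigma$ for the shift; in particular $\beta^+_{\ln}(p)\le\nu\sigma$ if $\omega$ is of Roth type;
\item $\beta^+_{\ln}(p)\le A(\sigma+\nu-1)(1+\nu2^{\nu-1})$ for the skew-shift.
\end{enumerate}
\end{theorem}

The exponent $\nu\sigma$ is attained, even under the transversality condition used in \cite{Kl,JP}. We call $f$ \emph{transversal} if at each point some derivative of $f$ of positive order is nonzero.

\begin{theorem}\label{thm:sharp}
Let $\nu\ge1$ and $\sigma>1+1/\nu$, and let $T_\omega$ be a shift of Roth type on $\T^\nu$. There is a transversal $f\in G^\sigma(\T^\nu)$ such that $L$ is continuous on $\R$, $\inf L\ge1$, and for a dense $G_\delta$ set of phases
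\[
\beta^+_{\ln}(p)=\nu\sigma\quad\text{for all }p>0.
\]
\end{theorem}

By \cite[Theorem 1.3]{LW}, if $f=2\lambda\cos2\pi x$ with $\lambda>1$ and $\omega$ is Diophantine, then $\beta^+_{\ln}(p)\ge1$ for a dense set of phases. For this $f$ one has $\inf L\ge\ln\lambda>0$. Combining this with Theorems \ref{thm:one} and \ref{thm:sharp} gives the optimal form of the one-frequency bound.

\begin{corollary}\label{cor}
Let $\omega\in RDC$ be of Roth type, as is the case for almost every $\omega\in\T$, and let $p>0$. Then
\[
\max\big\{\beta^+_{\ln}(p):\ x\in\T,\ f\in G^\sigma(\T),\ \inf L>0\big\}=
\begin{cases}1,&1\le\sigma\le2,\\ \sigma,&\sigma>2.\end{cases}
\]
The maximum over transversal $f$ is the same.
\end{corollary}

Thus the optimal exponent jumps from $1$ to $2$ as $\sigma$ passes $2$. This is the index at which the Lyapunov exponent loses continuity \cite{Kl,GWYZ}.

\begin{remark}
Theorem 1.1 of \cite{JP} (we refer to the arXiv version) states the exponent $1+\sigma$ for every $A$. Lemma 6.2 there, on which it rests, concerns only scales $k$ with $k^{1+\sigma+\epsilon}$ comparable to a denominator of $\omega$. At general scales that argument gives $A(1+\sigma)$. It also uses a lower bound on $L$ that is uniform in $E$. For $\sigma>2$ we do not obtain an exponent independent of $A$.
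\end{remark}

\begin{remark}
We do not claim optimality for the term $A(\sigma-1)$, for the bound on $\beta^-_{\ln}$, for the skew-shift, or for $\nu>1$ and $\sigma\le1+1/\nu$.
\end{remark}

Like those of \cite{JP}, our upper bounds go through the transfer matrix criterion of Damanik and Tcheremchantsev \cite{DT}. For general $\sigma$ we truncate the Fourier series of the whole $k$-step transfer matrix instead of each factor. This gives degree $k^\sigma$ in place of $k^{1+\sigma}$. A quadrature formula along the orbit then replaces large deviations and semialgebraic sets. One version of it is a form of the Lagrange interpolation argument of \cite{J,AJ}.

For $\sigma\le2$ we use Klein's analytic approximations \cite{Kl} and the avalanche principle of Goldstein and Schlag \cite{GS1}. The main point is that a finite-scale analogue of Avila's acceleration \cite{Av} stays bounded, although the strips of analyticity shrink. For analytic potentials, the acceleration was related to the number of zeros of determinants in \cite{HS}.

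The potentials of Theorem \ref{thm:sharp} have very flat wells at all scales. Flat critical points also underlie the discontinuity examples of \cite{WY,GWYZ}, but we must keep $L$ positive at all energies. For this we add small random bumps and apply Minami's estimate, a device that goes back to Chulaevsky \cite{Ch1,Ch2}. The bumps are made to vanish on long orbit segments, along which we tune the wells into resonance.

Section \ref{sec:prelim} contains definitions and quoted results. Section \ref{sec:transport} gives criteria for upper and lower bounds on transport, and Section \ref{sec:tech} contains the quadrature lemmas. Theorems \ref{thm:one}, \ref{thm:multi} and \ref{thm:sharp} are proved in Sections \ref{sec:one}, \ref{sec:multi} and \ref{sec:sharp}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Schr\"odinger operators and transfer matrices}
Let $\T=\R/\Z$. The shift is $T_\omega x=x+\omega$ with $\omega\in\T^\nu$. The skew-shift is $T_\omega x=(x_1+\omega,x_2+x_1,\dots,x_\nu+x_{\nu-1})$ with $\omega\in\T$. We write $|\cdot|$ for the maximum norm on $\Z^\nu$, for the corresponding distance to $0$ on $\T^\nu$, and for Lebesgue measure.

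We have $f\in G^\sigma(\T^\nu)$ if $\norm{\partial^\alpha f}_\infty\le C^{1+\alpha_1+\dots+\alpha_\nu}(\alpha!)^\sigma$ for all $\alpha$. Equivalently,
\begin{equation}\label{gevrey}
\sum_m|\hat f(m)|e^{2\rho|m|^{1/\sigma}}<\infty\quad\text{for some }\rho>0.
\end{equation}
For $z\in\C$ the transfer matrices are
\[
A_n^z(x)=S^z(T_\omega^nx)\cdots S^z(T_\omega x),\qquad S^z(x)=\begin{pmatrix}z-f(x)&-1\\1&0\end{pmatrix},
\]
with $A_0^z=I$ and $A^z_{-n}(x)=A_n^z(T_\omega^{-n}x)^{-1}$. The Lyapunov exponent $L(z)$ is both the limit and the infimum of $\frac1n\int\ln\norm{A_n^z}\,dx$. By the Thouless formula it is the integral of $\ln|z-E'|$ against the density of states measure. In particular $L(z)\ge L(\operatorname{Re}z)$. We put $K=\norm f_\infty+4$.

\subsection{Arithmetic conditions}
We write $\omega\in DC(A)$ if $\dist(m\cdot\omega,\Z)\ge c|m|^{-A}$ for some $c>0$ and all integer $m\ne0$. We call $\omega$ Diophantine if this holds for some $A$. A vector $\omega\in\T^\nu$ is of \emph{Roth type} if it lies in $DC(A)$ for all $A>\nu$; almost every $\omega$ does. For such $\omega$, the transference theorems \cite[Chapter V]{Ca} give, as $r\to0$,
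\begin{equation}\label{return}
d(r):=\min\{j\ge1:|j\omega|\le4r\}=r^{-\nu+o(1)},
\end{equation}
and they show that every orbit segment of a suitable length $r^{-\nu+o(1)}$ meets every ball of radius $r$.

For irrational $\omega\in\T$ let $q_n$ be the continued fraction denominators. Recall that
\begin{equation}\label{cf}
\dist(m\omega,\Z)>\frac1{2q_n}\qquad(0<|m|<q_n),
\end{equation}
and that $q_{n+1}\le Cq_n^A$ if $\omega\in DC(A)$. We write $\omega\in RDC$ (recurrent Diophantine, cf.\ \cite{AK}) if there are $C$, $A$ and infinitely many $i$ such that
\begin{equation}\label{rdc}
q_{n+1}/q_i\le C(q_n/q_i)^A\quad\text{for all }n\ge i.
\end{equation}
Such $\omega$ are Diophantine. The set $RDC$ has full measure. Indeed, by ergodicity of the Gauss map, for almost every $\omega$ there are $C$ and infinitely many $i$ for which the partial quotients satisfy $a_{i+j}\le Cj^2$ for all $j\ge1$. This gives \eqref{rdc} with $A=2$.

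\subsection{Quoted estimates}

\begin{lemma}[{\cite[Theorem 7]{DT}}]\label{lem:DT}
There are $C,c>0$, depending only on $K$, such that for $T\ge1$ and either sign
\[
\frac2T\int_0^\infty e^{-2t/T}\sum_{\pm n>N}|\langle e_n,e^{-itH_x}e_0\rangle|^2dt
\le Ce^{-cN}+CT^3\int_{-K}^K\Big(\max_{1\le n\le N}\norm{A^{E+i/T}_{\pm n}(x)}^2\Big)^{-1}dE.
\]
\end{lemma}

\begin{lemma}[Avalanche principle, \cite{GS1,GS2}]\label{lem:AP}
Let $g_1,\dots,g_m\in SL_2(\C)$ satisfy $\norm{g_j}\ge\mu>m$ and $\norm{g_{j+1}}\norm{g_j}<\mu^{1/2}\norm{g_{j+1}g_j}$ for all $j$. Then
\[
\ln\norm{g_m\cdots g_1}=\sum_{j=1}^{m-1}\ln\norm{g_{j+1}g_j}-\sum_{j=2}^{m-1}\ln\norm{g_j}+O(m/\mu).
\]
\end{lemma}

\begin{lemma}[Minami's estimate, \cite{Mi,CGK}]\label{lem:Minami}
Add independent random variables with densities bounded by $\varrho$ to the diagonal entries of a fixed real symmetric $d\times d$ matrix. The probability that a given interval $J$ contains two or more eigenvalues is at most $C(\varrho d|J|)^2$, where $C$ is an absolute constant.
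\end{lemma}

\section{Transport exponents}\label{sec:transport}

All our upper bounds follow from the next lemma.

\begin{lemma}\label{lem:upper}
Given $c,p>0$, there is $C=C(c,p,K)$ with the following property. If $T\ge2$, $C\ln T\le k\le N$, and
\begin{equation}\label{growth}
\max_{0\le j\le N}\norm{A_k^{E+i/T}(T_\omega^jx)}\ge e^{ck}\quad\text{for all $x$ and all }E\in[-K,K],
\end{equation}
then $\sup_x\mom p\le CN^p$.
\end{lemma}

\begin{proof}
We have $\norm{A_k(T^j_\omega x)}\le\norm{A_{j+k}(x)}\norm{A_j(x)}$ for all $j\in\Z$. Applying \eqref{growth} at $x$ and at $T_\omega^{-2N}x$ gives $\max_{1\le n\le2N}\norm{A_{\pm n}(x)}^2\ge e^{ck}$. By Lemma \ref{lem:DT} at $x$ and $T_\omega x$, we get $\sum_{|n|>2N+1}a_x(n,T)\le T^{-2p}$ if $C$ is large. By the Cauchy--Schwarz inequality and the ballistic bound $\mom{2p}\le C_pT^{2p}$, these $n$ contribute $O(1)$ to the $p$-th moment.
\end{proof}

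For lower bounds we use an approximate eigenfunction with two distant peaks. A Wronskian argument and a passage to a limiting phase also appear in \cite{LW}, in a reflection-symmetric setting.

\begin{lemma}\label{lem:lower}
Let $E\in[-K,K]$ and $0<\kappa\le1$, and let $I\subset\Z$ be a finite interval containing $0$ and $N$. Let $u\in\ell^2(\Z)$ be real, with
\[
\norm u\le10,\qquad|u_0|,|u_N|\ge\tfrac12,\qquad\norm{u1_{\Z\setminus I}}\le\tfrac1{10},\qquad u_j^2+u_{j+1}^2\ge\kappa^2\quad(j\in I).
\]
If $T\ge C(K)(\#I)^2\kappa^{-2}$ and $\norm{(H_x-E)u}\le T^{-2}$, then $a_x(N,T)\ge10^{-7}$.
\end{lemma}

\begin{proof}
Put $\eta=2/T$ and
\[
\phi=-i\eta(H_x-E-i\eta)^{-1}e_0=\eta\int_0^\infty e^{-\eta t}e^{-it(H_x-E)}e_0\,dt.
\]
Then $\norm\phi\le1$, $\norm{(H_x-E)\phi}\le\eta$ and $|\phi_N|^2\le2a_x(N,T)$. Pairing the equation for $\phi$ with $u$ gives $|\sum_ju_j\phi_j-u_0|\le\eta$.

The Wronskian $\phi_{j+1}u_j-\phi_ju_{j+1}$ tends to $0$ at infinity, and its increments are
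\[
u_j((H_x-E)\phi)_j-\phi_j((H_x-E)u)_j.
\]
It is therefore bounded by $11\eta$. By orthogonal projection, for $j\in I$,
\[
(\phi_{j+1},\phi_j)=\lambda_j(u_{j+1},u_j)+O(\eta/\kappa),\qquad|\lambda_j|\le1/\kappa.
\]
Applying a one-step transfer matrix shows that $\lambda_{j+1}-\lambda_j=O(\eta/\kappa^2)$ when $j,j+1\in I$. Hence $\phi_j=\lambda_0u_j+O(\#I\,\eta/\kappa^2)$ on $I$. If $C(K)$ is large, then $100|\lambda_0|\ge|\lambda_0|\sum_Iu_j^2\ge3/10$, and so $|\phi_N|\ge10^{-3}$.
\end{proof}

\begin{lemma}\label{lem:baire}
Let $T_\omega$ be a minimal shift and let $\gamma,c>0$. Suppose that $x^{(n)}\to0$, $T_n\to\infty$, $N_n=(\ln T_n)^{\gamma+o(1)}$ and $a_{x^{(n)}}(N_n,T_n)\ge c$. Then, for a dense $G_\delta$ set of phases, $\beta^+_{\ln}(p)\ge\gamma$ for all $p>0$.
\end{lemma}

\begin{proof}
Fix $j\in\Z$. Each of $e_0,e_1$ has the form $P(H_x)e_j+Q(H_x)e_{j+1}$, where the degrees and coefficients of the polynomials $P,Q$ are bounded in terms of $j$ and $K$. The operators $P(H_x)$ and $Q(H_x)$ have bounded range and commute with the evolution. By covariance it follows that
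\[
\sum_{m\ge N_n/2}a_{x^{(n)}+j\omega}(m,T_n)\ge c_j>0\quad\text{for large }n.
\]
Let $O_k$ be the set of $x$ such that $\sum_{m\ge N_n/2}a_x(m,T_n)>1/\ln N_n$ for some $n\ge k$. It is open, and its closure contains every $j\omega$, so it is dense. The conclusion holds on $\bigcap_kO_k$.
\end{proof}

\section{Technical lemmas}\label{sec:tech}

In this section $L_0=\inf L>0$. With a large constant $C_1=C_1(f)$, put $D=\lceil C_1k^\sigma\rceil$ for the shift and $D=\lceil C_1k^{\sigma+\nu-1}\rceil$ for the skew-shift.

\begin{lemma}\label{lem:quad}
Let $k$ be large. Suppose that $w_0,\dots,w_N\in\C$ satisfy $\sum w_j=1$, $\sum|w_j|\le e^{kL_0/2}$ and
\begin{equation}\label{quad}
\sum_{0<|m|\le2D}\Big|\sum_{j=0}^Nw_je^{2\pi im\cdot T_\omega^jx}\Big|\le\frac12\quad\text{for all }x.
\end{equation}
Then \eqref{growth} holds with $c=L_0/2$ for all $T\ge2$.
\end{lemma}

\begin{proof}
Let $z=E+i/T$. By \eqref{gevrey}, $\sum_m\norm{\widehat{S^z}(m)}e^{\rho|m|^{1/\sigma}}\le e^M$ with $M=M(f)$. Expand
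\[
A_k^z(x)=\sum_{m_1,\dots,m_k}\widehat{S^z}(m_k)\cdots\widehat{S^z}(m_1)\,e^{2\pi i\sum_jm_j\cdot T_\omega^jx}.
\]
Since $(\sum|m_j|)^{1/\sigma}\le\sum|m_j|^{1/\sigma}$, the terms with $\sum|m_j|>(Mk/\rho)^\sigma$ have total norm at most $1$. The other terms form a matrix trigonometric polynomial $P$ of degree at most $D$ in each variable. For the skew-shift we use here that the linear part of $T_\omega^j$ has norm $O(j^{\nu-1})$.

Let $Q=\norm P_{HS}^2$. This is a nonnegative trigonometric polynomial of degree at most $2D$, so $|\hat Q(m)|\le\hat Q(0)$. By Jensen's inequality $\int\norm{A_k^z}^2\ge e^{2kL(z)}\ge e^{2kL_0}$, and hence $\hat Q(0)\ge(e^{kL_0}-1)^2$. By \eqref{quad}, $|\sum_jw_jQ(T_\omega^jx)|\ge\hat Q(0)/2$. Thus
\[
\max_{0\le j\le N}Q(T_\omega^jx)\ge\tfrac12e^{-kL_0/2}(e^{kL_0}-1)^2,
\]
which gives the claim.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $T_\omega$ be the shift and suppose that $\dist(m\cdot\omega,\Z)\ge\eta$ for $0<|m|\le2D$. Then the hypotheses of Lemma \ref{lem:quad} can be met with $N\le C\eta^{-1}\ln D$.
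\end{lemma}

\begin{proof}
The Fourier transform of the uniform distribution on $\{1,\dots,\lceil1/\eta\rceil\}$ has modulus at most $1/2$ at each of the points $m\cdot\omega$. Let $(w_j)$ be its $\lceil C\ln D\rceil$-fold convolution power.
\end{proof}

\section{The case $\nu=1$}\label{sec:one}

\subsection{Arbitrary $\sigma$}

\begin{proof}[Proof of Theorem \ref{thm:one}(2)]
Given a large $q_n$, let $k$ be maximal with $2D<q_n$. By \eqref{cf} and Lemmas \ref{lem:quad} and \ref{lem:weights}, \eqref{growth} holds with $N=\lceil Ck^\sigma\ln k\rceil$. Lemma \ref{lem:upper} with $T=e^{k/C}$ gives $\beta^-_{\ln}(p)\le\sigma$.

Now let $\omega\in DC(A)$ and $\epsilon>0$, and let $k$ be any large integer. Choose $n$ with $q_n\le2D<q_{n+1}$. If $q_n\le k^{\sigma-1+\epsilon}$, then Lemma \ref{lem:weights} applies with $N\le Cq_{n+1}\ln k\le Ck^{A(\sigma-1+\epsilon)}\ln k$.

Otherwise, let $D'\in[2D,4D]$ be a multiple of $q_n$, and define $w_j$ by
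\[
\sum_{j=0}^{2D'}w_j\zeta^j=\prod_{0<|m|\le D'}\frac{\zeta-e^{2\pi im\omega}}{1-e^{2\pi im\omega}}.
\]
Then $\sum w_j=1$ and the left side of \eqref{quad} vanishes. By \cite[Lemma 9.7]{AJ}, if $|\zeta|=1$, the product of $|\zeta-e^{2\pi im\omega}|$ over $q_n$ consecutive values of $m$, with the smallest factor omitted, lies between $q_n^{-C}$ and $q_n^C$. In the denominator the omitted factors are at least $cD^{-A}$. Therefore $\sum|w_j|\le\exp(CDq_n^{-1}\ln D)=e^{o(k)}$, and Lemma \ref{lem:quad} applies with $N=8D$.

In both cases we use Lemma \ref{lem:upper} with $k=\lceil C\ln T\rceil$, and then let $\epsilon\to0$.
\end{proof}

\subsection{Analytic approximation for $\sigma\le2$}
For the rest of this section we assume the hypotheses of Theorem \ref{thm:one}(1). Fix $E_0\in[-K,K]$, put $L=L(E_0)>0$, and let $|z-E_0|\le1$.

Let $f_n$ be the Fourier sum of $f$ over $|m|\le(Bn)^\sigma$, where $B\ge1$, and put $h_n=\frac\rho{2\pi}(Bn)^{1-\sigma}$. For these $m$ we have $2\pi|m|h_n\le\rho|m|^{1/\sigma}$. So \eqref{gevrey} gives, on the strip $|\im\zeta|\le h_n$,
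\[
|f_n|\le C,\qquad|f_n-f_k|\le Ce^{-\rho Bk}\quad(k\le n).
\]
Also $|f-f_k|\le Ce^{-\rho Bk}$ on $\T$. On this strip the one-step matrices formed with $f_n$ have norm at most $e^M$, where $M\ge\max\{1,L\}$ does not depend on $B$ or $n$. Fix $B\ge(M+2)/\rho$. By telescoping, for large $k$, replacing $f_k$ by $f_n$ on the strip, or by $f$ on $\T$, changes a $k$-step transfer matrix by at most $e^{-k}$.

Let $U_n(\zeta)$ be the logarithm of the norm of the $n$-step transfer matrix formed with $f_n$. It is subharmonic on $\C/\Z$, and for $|\im\zeta|\le h_n$
\begin{equation}\label{inv}
0\le U_n(\zeta)\le Mn,\qquad|U_n(\zeta+\omega)-U_n(\zeta)|\le2M.
\end{equation}
Since $\sigma\le2$, we can fix $c_0\in(0,1/4]$ so that $r_n:=c_0/n\le h_n$ for all $n$. Put
\[
\Lambda_n(y)=\int_\T U_n(x+iy)\,dx,\qquad\kappa_n=\Lambda_n(r_n)+\Lambda_n(-r_n)-2\Lambda_n(0).
\]
The function $\Lambda_n$ is convex, and $\kappa_n$ is our substitute for the acceleration. If $\mu_n$ is the Riesz measure of $U_n$, then $\kappa_n=2\pi\int(r_n-|\im\zeta|)_+\,d\mu_n$. Hence
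\begin{equation}\label{mass}
\mu_n\{|\im\zeta|\le r_n/2\}\le Cn\kappa_n.
\end{equation}

By unique ergodicity, $\frac1n\sup_x\ln\norm{A_n^{E_0}(x)}\to L$ \cite{Fu}. Moreover $f_n(x+iy)-f(x)\to0$ uniformly for $|y|\le r_n$. Splitting the product into blocks of a fixed large length, we find for each $\epsilon>0$ a neighborhood of $E_0$ and an $n_0$ such that
\begin{equation}\label{usc}
U_n\le n(L+\epsilon)\quad\text{on }|\im\zeta|\le r_n
\end{equation}
for all $z$ in this neighborhood and all $n\ge n_0$.

\begin{lemma}\label{lem:ldt}
There are $\epsilon\in(0,L/100)$ and $C,c>0$, depending only on $L,M,c_0$, with the following property. Suppose that $[n/2,n]$ contains a denominator of $\omega$, that \eqref{usc} holds, that $\Lambda_n(0)\ge n(L-\epsilon)$, and that $\kappa_n\le n/s$. Then
\[
|\{x\in\T:U_n(x+iy)<0.99nL\}|\le Ce^{-cs}\qquad(|y|\le r_n/8).
\]
\end{lemma}

\begin{proof}
Write $r=r_n$. The function $v=L+\epsilon-U_n/n$ is nonnegative and superharmonic for $|\im\zeta|\le r$, and $\int_\T v\le2\epsilon$. Fix $x_0\in\T$. By \eqref{cf}, the discs of radius $r/2$ centered at $x_0+j\omega$, $0\le j\le nL/(400M)$, are disjoint. By averaging and \eqref{mass}, one of them, say $\mathcal D$ with center $x'$, satisfies
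\[
\mu_n(\mathcal D)\le C\kappa_n,\qquad\int_{|x-x'|<r/4}v(x)\,dx\le C\epsilon r.
\]
On $\mathcal D$ write $v=h+P$, where $h\ge0$ is harmonic and $P\ge0$ is the Green potential of $\mu_n/n$. By Harnack's inequality, $h\le C\epsilon$ on $|\zeta-x'|\le r/4$. We choose $\epsilon$ so that this bound is at most $L/400$.

The Green function of $\mathcal D$ is at most $\ln(r/|\zeta-\zeta'|)$, and the mass $m=\mu_n(\mathcal D)/n$ is at most $C/s$. If $m>0$, Jensen's inequality gives, for $|y|\le r/8$,
\[
\int_{|x-x'|\le r/8}e^{P(x+iy)/(2m)}dx\le\sup_{\zeta'}\int_{|x-x'|\le r/8}\Big(\frac r{|x+iy-\zeta'|}\Big)^{1/2}dx\le Cr.
\]
So $v\le L/200$ on this segment, outside a set of measure $Cre^{-cs}$. By \eqref{inv}, translating the segment back to $x_0$ changes $v$ by at most $L/200$. It remains to cover $\T$ by $O(1/r)$ intervals $|x-x_0|\le r/8$.
\end{proof}

\subsection{Bounded acceleration}

\begin{lemma}\label{lem:acc}
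There are $C,c>0$ such that, for all $z$ in a complex neighborhood of $E_0$ and all powers of two $n\ge C$,
\[
\kappa_n\le C,\qquad|\{x\in\T:U_n(x+iy)<0.9nL\}|\le e^{-n^c}\quad(|y|\le r_n).
\]
\end{lemma}

\begin{proof}
Take $\epsilon$ from Lemma \ref{lem:ldt}.

\emph{Step 1: the scales.} Call $k$ admissible if it is a power of two and $[k,2k]$ contains a denominator of $\omega$. Given an admissible $k_0$ and a number $\bar\kappa\ge1$, put $s_j=k_j/\bar\kappa$, and let $k_{j+1}$ be the least admissible number with $k_{j+1}\ge k_js_j$. We claim that there is a constant $A'$ for which we can make $s_0$ arbitrarily large while having
\begin{equation}\label{scales}
\kappa_{2k_0}<\bar\kappa\ \text{ at }z=E_0,\qquad s_j^2\le s_{j+1}\le s_j^{A'}\quad(j\ge0).
\end{equation}

If $\sigma<2$, convexity and \eqref{inv} give $\kappa_n\le2Mnr_n/h_n\le Cn^{\sigma-1}$. Take $k_0$ large and $\bar\kappa=k_0^{\sigma/2}$. Then $\bar\kappa$ is a fixed power of $s_0$, and $k_{j+1}\le C(\bar\kappa s_j^2)^A$ by the Diophantine condition. This gives \eqref{scales}.

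If $\sigma=2$, then $\kappa_n=o(n)$ at $z=E_0$, because \eqref{usc} holds there for every $\epsilon$ and $\Lambda_n(0)/n\to L$. Given $s_0$, take $k_0$ very large with $q_i\in[k_0,2k_0]$ for an index $i$ as in \eqref{rdc}, and put $\bar\kappa=k_0/s_0$. Then \eqref{rdc} gives $k_{j+1}/k_0\le C(k_js_j/k_0)^A$. So $s_{j+1}\le Cs_j^{2A}$, and \eqref{scales} follows again.

Put $\lambda_j=(\Lambda_{2k_j}(0)-\Lambda_{k_j}(0))/k_j$. At $z=E_0$ we have $\lambda_0\to L$ as $k_0\to\infty$. We fix $s_0$ large enough for the estimates below, whose constants do not depend on $s_0$. We then restrict $z$ to a neighborhood of $E_0$ in which $\kappa_{2k_0}<\bar\kappa$, $\lambda_0>L-\epsilon/2$, and \eqref{usc} holds for all $n\ge k_0$. We prove by induction that
\begin{equation}\label{ind}
\Lambda_{2k_j}(0)\ge2k_j(L-\epsilon),\qquad\kappa_{2k_j}\le4\bar\kappa.
\end{equation}
This holds for $j=0$, after shrinking the neighborhood if necessary.

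\emph{Step 2: consequences of \eqref{ind}.} Suppose \eqref{ind} holds with index $i$. Let $k=k_i$, and let $n=mk$ with $16\le m\le2k_{i+2}/k_i$. Then $m\le s_i^C$ and $r_n\le r_{2k}/8$. Fix $|y|\le r_n$ and write $\zeta=x+iy$. By Lemma \ref{lem:ldt}, for $x$ outside a set of measure $e^{-cs_i}$,
\[
U_{2k}(\zeta+lk\omega)\ge1.98kL\qquad(0\le l\le m-2).
\]
Together with \eqref{usc} and $k\ge s_i$, this verifies the hypotheses of Lemma \ref{lem:AP}, with $\mu=e^{kL/2}$, for the $m$ consecutive $k$-step matrices formed with $f_n$. For such $x$ we obtain
\begin{equation}\label{APpoint}
U_n(\zeta)=\sum_{l=0}^{m-2}U_{2k}(\zeta+lk\omega)-\sum_{l=1}^{m-2}U_k(\zeta+lk\omega)+O(me^{-ck})\ge0.9nL.
\end{equation}
On the exceptional set, $U_n$ and both sums are $O(n)$. Integrating in $x$ gives
\begin{equation}\label{affine}
\Lambda_n(y)=(m-1)\Lambda_{2k}(y)-(m-2)\Lambda_k(y)+O(ne^{-cs_i})\qquad(|y|\le r_n).
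\end{equation}

\emph{Step 3: the induction step.} Suppose \eqref{ind} holds for all indices $i\le j$. For $n=k_{i+1}$ and $n=2k_{i+1}$, \eqref{affine} gives $\Lambda_n(0)/n=\lambda_i+O(1/s_i)$. Hence $\lambda_{i+1}=\lambda_i+O(1/s_i)$. Since $\sum1/s_i\le2/s_0$, the first inequality in \eqref{ind} holds for $j+1$.

For the second, suppose first that $j\ge1$. Let $k=k_{j-1}$ and $a=2k_j$, and let $n\in(a,2k_{j+1}]$ be a power of two. The main term in \eqref{affine} is affine in $n$ and equals $\Lambda_k$ at $n=k$. Using \eqref{affine} with $i=j-1$ for both $n$ and $a$, we get
\[
\Lambda_n(y)=\frac{n-k}{a-k}\Lambda_a(y)-\frac{n-a}{a-k}\Lambda_k(y)+O(ne^{-cs_{j-1}})\qquad(|y|\le r_n).
\]
Take second differences at $0$ with step $r_n$. By convexity, that of $\Lambda_k$ is nonnegative, and that of $\Lambda_a$ is at most $(r_n/r_a)\kappa_a=(a/n)\kappa_a$. Since $n\le\bar\kappa s_{j-1}^C$, we obtain
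\begin{equation}\label{kappa}
\kappa_n\le\frac a{a-k}\kappa_a+\frac{\bar\kappa}{s_{j-1}}\le\Big(1+\frac1{s_{j-1}}\Big)\kappa_{2k_j}+\frac{\bar\kappa}{s_{j-1}}.
\end{equation}
For $j=0$, the same computation with $k=k_0$ and $a=2k_0$ gives $\kappa_{2k_1}\le2\bar\kappa+\bar\kappa/s_0$. Iterating these bounds yields $\kappa_{2k_{j+1}}\le4\bar\kappa$, which completes the induction.

Now \eqref{kappa} bounds $\kappa_n$ for all large powers of two $n$. For the measure estimate, choose $i$ with $k_{i+1}\le n<k_{i+2}$ and use \eqref{APpoint}. Since $\bar\kappa$ is fixed, $s_i\ge n^c$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}(1)]
Let $\omega\in DC(A)$, and let $z$ and $n$ be as in Lemma \ref{lem:acc}, with $n$ large. Suppose that $\norm{A_n^z(x+j\omega)}<e^{nL/2}$ for $0\le j\le N$, where $N\le n^2$. The discs $\mathcal D_j$ of radius $n^{-3A}$ centered at $x+j\omega$ are disjoint and lie in $|\im\zeta|\le r_n/2$.

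By Lemma \ref{lem:acc} and $U_n\ge0$, the mean of $U_n$ over $\mathcal D_j$ is at least $0.8nL$. By subharmonicity, so is its mean over $\partial\mathcal D_j$. On the other hand, by \eqref{inv} and Cauchy's estimate for the transfer matrix, $U_n\le nL/2+1$ on the concentric circle of radius $e^{-2Mn}$. Jensen's formula for these two circles gives
\[
2Mn\,\mu_n(\mathcal D_j)\ge0.3nL-1.
\]
Summing over $j$ and using \eqref{mass} and $\kappa_n\le C$, we get $N\le Cn$. Therefore
\[
\max_{0\le j\le Cn+1}\norm{A_n^z(x+j\omega)}\ge e^{nL/2}\quad\text{for every }x.
\]

Finitely many of the neighborhoods from Lemma \ref{lem:acc} cover $[-K,K]$. So \eqref{growth} holds with $N=O(k)$ and a fixed $c>0$, for all large $T$ and all large powers of two $k$. Lemma \ref{lem:upper}, with $k$ comparable to $\ln T$, proves the theorem for large $T$. For bounded $T$ it follows from the ballistic bound.
\end{proof}

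\section{The shift and the skew-shift, $\nu>1$}\label{sec:multi}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
For the shift, Lemmas \ref{lem:quad} and \ref{lem:weights} give \eqref{growth} with $N=\lceil Ck^{A\sigma}\ln k\rceil$. Lemma \ref{lem:upper} then proves (1).

For the skew-shift take $w_0=0$ and $w_1=\dots=w_N=1/N$, where $N=\lceil D^{A(1+\nu2^{\nu-1})+\epsilon}\rceil$. Let $0<|m|\le2D$, and let $l$ be the last index with $m_l\ne0$. Then $m\cdot T_\omega^jx$ is a polynomial in $j$ of degree $l$ with leading coefficient $\alpha=m_l\omega/l!$. Choose a reduced fraction $a/q$ with $q\le N$ and $|q\alpha-a|\le1/N$. Then $\dist(qm_l\omega,\Z)\le l!/N$, so $q\ge cN^{1/A}/D$. If $l\ge2$, Weyl's inequality \cite[Lemma 2.4]{Va} gives
\[
\Big|\frac1N\sum_{j=1}^Ne^{2\pi im\cdot T_\omega^jx}\Big|\le N^{o(1)}\Big(\frac1q+\frac1N+\frac q{N^l}\Big)^{2^{1-l}}\le N^{o(1)}\big(DN^{-1/A}\big)^{2^{1-\nu}}=o(D^{-\nu}).
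\]
If $l=1$, the left side is $O(D^A/N)=o(D^{-\nu})$. Thus \eqref{quad} holds for large $k$. Part (2) follows from Lemmas \ref{lem:quad} and \ref{lem:upper} on letting $\epsilon\to0$.
\end{proof}

\section{Optimality for $\sigma>1+1/\nu$}\label{sec:sharp}

We now prove Theorem \ref{thm:sharp}; the notation of Sections \ref{sec:tech}--\ref{sec:multi} is no longer in force. Let $(\Delta\psi)(j)=\psi(j+1)+\psi(j-1)$, and let $\mathcal H_V(x)$ be the sum of $\varepsilon\Delta$ and multiplication by $V(x+j\omega)$. We construct $V$ for small $\varepsilon>0$ and take $f=V/\varepsilon$, so that $H_x=\mathcal H_V(x)/\varepsilon$.

\subsection{Scales and norms}
Since $\sigma>1+1/\nu$, we can fix $s,b\in(1,2)$ with
\begin{equation}\label{param}
b/\nu+2(b-1)<\sigma-s.
\end{equation}
For a small $r_0>0$, and with $d(r)$ as in \eqref{return}, put
\[
r_{n+1}=r_n^b,\qquad d_n=d(r_n),\qquad\ell_n=\frac{d_n}{\ln d_n},\qquad\delta_n=e^{-\ell_n},\qquad\tau_n=\delta_n^7,\qquad B_n=\{|x|<r_n\}.
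\]
Then $\ell_n=r_n^{-\nu+o(1)}$ and $\ell_{n+1}=\ell_n^{b+o(1)}$, and $\sum_n\ell_n/d_n\to0$ as $r_0\to0$. Two visits of an orbit to a ball of radius $2r_n$ are at least $d_n$ steps apart.

Unless we say otherwise, constants do not depend on $n$, $r_0$ or $\varepsilon$, and $o(\cdot)$ refers to $r_n\to0$, uniformly in $\varepsilon$. We first take $r_0$ small and then take $\varepsilon$ small.

For an open set $B\subset\T^\nu$ put
\[
\norm g_B=\sum_\alpha(\alpha!)^{-\sigma}\sup_B|\partial^\alpha g|,\qquad\norm g_*=\norm g_{\T^\nu}.
\]
These are Banach algebra norms, and $\norm g_*<\infty$ implies $g\in G^\sigma$. If $g$ has compact support in $B$, then $\norm{gg'}_*\le\norm g_*\norm{g'}_B$. Families of operators on $\ell^2(\Z)$ with entries $R(x)(i,j)=R_{j-i}(x+i\omega)$ form a Banach algebra under each of the norms
\[
\norm R_\mu=\sum_je^{\mu|j|}\norm{R_j}_*,\qquad\mu\ge0.
\]
We identify functions with diagonal families. Put $\mu_0=2$ and $\mu_{n+1}=\mu_n-4\ell_{n+1}/d_{n+1}$, so that $\mu_n\ge1$ for all $n$.

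Fix a function $0\le\chi\le1$ on $\R^\nu$ of Gevrey index less than $s$, equal to $1$ for $|x|\le1$ and supported in $|x|<2$. Put $\chi_n(x)=\chi(x/r_n)$.

\begin{lemma}\label{lem:cut}
Let $\phi=\ell_{n+1}-\ell_n+\phi_1$, where $\norm{\phi_1}_{B_n}\le1$. Then
\[
\norm{\chi_{n+1}}_*\le e^{o(\ell_n)},\qquad\norm{e^{-\chi_{n+1}\phi}}_*\le e^{o(\ell_n)},\qquad\norm{e^{\chi_{n+1}\phi}}_*\le e^{\ell_{n+1}}.
\]
\end{lemma}

\begin{proof}
Let $\varrho=\ell_n^{-2(b-1)}$, so that $\varrho\ell_{n+1}=o(\ell_n)$. Consider the submultiplicative seminorms
\[
p_x(g)=\sum_\alpha(\varrho r_{n+1})^{\alpha_1+\dots+\alpha_\nu}(\alpha!)^{-s}|\partial^\alpha g(x)|.
\]
By \eqref{param},
\[
\norm g_*\le\exp\big(C(\varrho r_{n+1})^{-1/(\sigma-s)}\big)\sup_xp_x(g)\le e^{o(\ell_n)}\sup_xp_x(g).
\]
Also $p_x(\chi_{n+1}-\chi_{n+1}(x))\le C\varrho$. Hence $\norm{\chi_{n+1}^k}_*\le2^ke^{o(\ell_n)}$ uniformly in $k$, and the power series gives $\norm{e^{\pm\chi_{n+1}\phi_1}}_*\le e^{o(\ell_n)}$. Finally, for $t=\ell_{n+1}-\ell_n$,
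\[
p_x(e^{\pm t\chi_{n+1}})\le e^{\pm t\chi_{n+1}(x)+C\varrho t}=e^{\pm t\chi_{n+1}(x)+o(\ell_n)}.
\]
Multiplying these bounds proves the lemma.
\end{proof}

\subsection{Flat wells}
We say that a real function $V_n$ with $\norm{V_n}_*<\infty$ has property $(P_n)$ if $G=\mathcal H_{V_n}^{-1}$ exists and
\[
\norm G_{\mu_n}\le\delta_n^{-3},\qquad\norm{\delta_nG_0-1}_{B_n}\le\frac1{10},\qquad\sum_{j\ne0}\norm{G_j/G_0}_{B_n}\le\gamma_n:=\frac1{20}+\sum_{i<n}\delta_i.
\]
Informally, each visit to $B_n$ is a well of energy about $\delta_n$. The constant $V_0=\delta_0$ has $(P_0)$ when $\varepsilon$ is small.

Suppose that $V_n$ has $(P_n)$, and let $h$ and $E$ be real with $\norm h_*\le\tau_n$ and $|E|\le\tau_n$. By the Neumann series, $R(E)=(\mathcal H_{V_n+h}-E)^{-1}$ satisfies $\norm{R(E)-G}_{\mu_n}\le4\delta_n$. Consequently
\begin{equation}\label{res}
\begin{gathered}
\norm{R(E)}_{\mu_n}\le2\delta_n^{-3},\qquad\norm{\delta_nR(E)_0-1}_{B_n}\le\tfrac19,\\
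\sum_{j\ne0}\norm{R(E)_j/R(E)_0}_{B_n}\le\gamma_n+\tfrac12\delta_n\le\tfrac1{10}.
\end{gathered}
\end{equation}
The next lemma lowers the wells in $B_{n+1}$ to the common energy $\delta_{n+1}$.

\begin{lemma}\label{lem:flat}
To each such $h$ one can assign a real function $w=w_n[h]$, supported in $2B_{n+1}$, so that:
\begin{enumerate}
\item[(a)] $\norm w_*\le\delta_n^{1/2}$, and $V_n+h+w$ has $(P_{n+1})$;
\item[(b)] $w=-1/R(\delta_{n+1})_0$ on $B_{n+1}$;
\item[(c)] $|w_n[h](x)-w_n[h'](x)|\le\tau_n^{-1}\sup_je^{-|j|}|(h-h')(x+j\omega)|$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $R=R(0)$, $\tilde R=R(\delta_{n+1})$, $g=R_0$ and $\tilde g=\tilde R_0$. On $B_n$ put $S=\sum_j(R_j/g)(\tilde R_j/\tilde g)$. By \eqref{res}, $\norm{S-1}_{B_n}\le1/100$. The resolvent identity and the symmetry of $\tilde R$ give, on $B_n$,
\[
1-g/\tilde g=\delta_{n+1}gS=e^{-\phi},\qquad\phi=\ell_{n+1}-\ell_n-\ln(\delta_ng)-\ln S.
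\]
Lemma \ref{lem:cut} applies to this $\phi$. Define
\[
\theta=e^{-\chi_{n+1}\phi},\qquad w=(\theta-1)/g,
\]
with $\theta=1$ and $w=0$ outside $2B_{n+1}$. Then (b) holds, and $\norm w_*\le\delta_ne^{o(\ell_n)}\le\delta_n^{1/2}$.

For rows satisfying \eqref{res}, the number $w(x)$ is a Lipschitz function of $(R_j(x))_j$ and $(\tilde R_j(x))_j$ in $\ell^1$, with an absolute constant. By the resolvent identity, replacing $h$ by $h'$ changes these rows by at most $4\delta_n^{-6}$ times the supremum in (c). This proves (c).

To prove $(P_{n+1})$, write $R=g+R^\circ$ and $t=w/\theta$. Then $\norm t_*\le e^{\ell_{n+1}}$, and
\[
\mathcal H_{V_n+h+w}=\mathcal H_{V_n+h}(1+Rw)=\mathcal H_{V_n+h}(1+R^\circ t)\theta.
\]
Since $t$ is supported in $2B_{n+1}$, the product $tR^\circ t$ involves only those $R_j$ with $|j|\ge d_{n+1}$. Hence
\[
\norm{(R^\circ t)^2}_{\mu_{n+1}}\le\norm R_{\mu_n}^2\,e^{2\ell_{n+1}}e^{-(\mu_n-\mu_{n+1})d_{n+1}}\le\tfrac12.
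\]
So $(1+R^\circ t)^{-1}=(1-R^\circ t)(1-(R^\circ t)^2)^{-1}$ exists. The inverse of $\mathcal H_{V_n+h+w}$ is
\[
G'=\theta^{-1}(1+R^\circ t)^{-1}R=\theta^{-1}R-\theta^{-1}R^\circ t(1+R^\circ t)^{-1}R.
\]
The first expression gives $\norm{G'}_{\mu_{n+1}}\le e^{2\ell_{n+1}+O(\ell_n)}\le\delta_{n+1}^{-3}$. For $x\in B_{n+1}$, row $0$ of $R^\circ t$ also involves only $|j|\ge d_{n+1}$. The second expression therefore gives
\[
\sum_j\norm{G'_j-R_j/\theta}_{B_{n+1}}\le e^{C\ell_{n+1}-d_{n+1}}\le1.
\]
On $B_{n+1}$ we have $\delta_{n+1}R_j/\theta=R_j/(gS)$. Thus $\sum_j\norm{\delta_{n+1}G'_j-R_j/(gS)}_{B_{n+1}}\le\delta_{n+1}$, and the other two conditions in $(P_{n+1})$ follow from \eqref{res}.
\end{proof}

Any successive choice of real functions $h_n$ with $\norm{h_n}_*\le\tau_n$ now defines
\begin{equation}\label{seq}
U_n=V_n+h_n,\qquad V_{n+1}=U_n+w_n[h_n],\qquad V=\lim_nV_n.
\end{equation}
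We have $\norm{V-V_n}_*\le2\delta_n^{1/2}$, so $V\in G^\sigma$. It remains to choose the $h_n$.

\subsection{Resonant chains}

\begin{lemma}\label{lem:chain}
Let $n\ge1$, and let $h_0,\dots,h_{n-1}$ be given. There are a phase $x^{(n)}\in B_n$, an integer $N_n=\ell_n^{\nu\sigma+o(1)}$, and real functions $h^*,Z$ with
\begin{equation}\label{hZ}
\norm{h^*}_*\le\tau_n/2,\qquad\norm Z_*\le e^{o(\ell_n)},\qquad|\{Z<\tau_n\}|\le d_{n+1}^{-2},
\end{equation}
that have the following property. Suppose that $h_n=h^*$ on the zero set of $Z$ and that $n\ge n_0(\varepsilon)$. Then, for any choice of $h_{n+1},h_{n+2},\dots$, the operator with $f=V/\varepsilon$ satisfies $a_{x^{(n)}}(N_n,T_n)\ge10^{-7}$. Here $\ln T_n=\ell_n^{1+o(1)}$ as $n\to\infty$ with $\varepsilon$ fixed.
\end{lemma}

\begin{proof}
Write $\ell,d,\tau$ for $\ell_n,d_n,\tau_n$. Note that $e^{-d}$ is smaller than any fixed power of $\tau$.

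\emph{Step 1: interpolation on an orbit segment.} Choose $x^{(n)}$ with $|x^{(n)}|=r_n/2$. Let $J\subset B_n\setminus2B_{n+1}$ be the ball of radius $r_n/4$ about it, and put $y_j=x^{(n)}+j\omega$. Consecutive visits to $J$ are at most $\ell^{1+o(1)}$ steps apart. Let $D=\lceil\ell^\sigma/\ln^3\ell\rceil$, and let $N=N_n$ be the largest integer with $6N<d(1/D)$ and $y_N\in J$. Then $N=\ell^{\nu\sigma+o(1)}$, and the points $y_j$ with $|j|\le3N$ are more than $4/D$ apart.

With $m=\lceil\ln^2\ell\rceil$, put
\[
\Phi(x)=\prod_{i=1}^\nu\Big(\frac{\sin\pi Dx_i}{D\sin\pi x_i}\Big)^{2m}.
\]
We have $\Phi(0)=1$ and $0\le\Phi(x)\le1-c|x|^2$, and $\Phi(x)\le4^{-m}$ for $|x|\ge1/D$. The degree of $\Phi$ is $o(\ell^\sigma)$, so $\norm\Phi_*\le e^{o(\ell)}$ by Bernstein's inequality. The matrix $(\Phi(y_i-y_j))_{|i|,|j|\le3N}$ is $I+O(\ell^{-\infty})$, where $O(\ell^{-\infty})$ means smaller than every negative power of $\ell$. Inverting it, we get real trigonometric polynomials $\Phi_j$, $|j|\le3N$, such that
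\[
\Phi_j(y_i)=1_{i=j}\quad(|i|\le3N),\qquad\norm{\Phi_j}_*\le e^{o(\ell)},\qquad\Phi_j(x)=\Phi(x-y_j)+O(\ell^{-\infty}).
\]
Let $Z=1-\sum_j\Phi_j$. It vanishes at $y_j$ for $|j|\le3N$, and $Z(x)\ge c\min_{|j|\le3N}|x-y_j|^2-O(\ell^{-\infty})$. So $Z$ satisfies \eqref{hZ}.

\emph{Step 2: the wells and the energy.} Put
\[
W=\{j\in[-N,2N]:y_j\in2B_n\},\qquad\mathcal C=\{j\in[0,N]:y_j\in J\}\subset W.
\]
Distinct points of $W$ are at least $d$ apart. For $t\in[-\tau^2,\tau^2]^{\mathcal C}$ let $h^t=\sum_{j\in\mathcal C}t_j\Phi_j$, so that $\norm{h^t}_*\le\tau/2$. Define
\[
v_j(t)=\big(w_{n-1}[h_{n-1}]+h^t+w_n[h^t]\big)(y_j)\quad(-N\le j\le2N),
\]
and $v_j(t)=0$ for other $j$. This sequence is supported in $W$ and bounded by $1$. It is continuous in $t$ by Lemma \ref{lem:flat}(c).

Let $R(E)=(\mathcal H_{U_{n-1}}(x^{(n)})-E)^{-1}$, with diagonal entries $g_j(E)$. For $|E|\le\tau_{n-1}$ it obeys \eqref{res} with index $n-1$, and $\delta_{n-1}^{-1}=e^{o(\ell)}$. By Lemma \ref{lem:flat}(b) and (c),
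\begin{equation}\label{vj}
v_j(t)=t_j-\frac1{g_j(\delta_n)}\quad(j\in\mathcal C),\qquad|v_j(t)-v_j(0)|\le e^{-d}\quad(j\in W\setminus\mathcal C).
\end{equation}
For the second bound we used that $h^t(y_{j+i})=0$ for $|i|<d$.

Since $g_j'=\norm{R(E)e_j}^2\ge g_j^2$, each function $1+v_j(0)g_j(E)$ is monotone in $E$. Where its modulus is at most $1/2$, its derivative has modulus at least $1/4$. Its modulus is therefore less than $\tau^4$ only on a set of measure at most $8\tau^4$. So we can fix $E\in[\delta_n,\delta_n+\tau^3]$ such that, for all $t$,
\begin{equation}\label{nonres}
|1+v_j(t)g_j(E)|\ge\tau^4/2\qquad(j\in W\setminus\mathcal C).
\end{equation}

\emph{Step 3: tuning.} We look for a solution of $(\mathcal H_{U_{n-1}}(x^{(n)})+v(t)-E)u=0$ of the form $u=R(E)c$, with $c$ supported in $W$. The equation becomes
\begin{equation}\label{BS}
c_j+v_j(t)u_j=0\qquad(j\in W).
\end{equation}
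Prescribe $c_0=c_N=1$, and $c_j=1/N$ on the rest of $\mathcal C$. For $j\in W\setminus\mathcal C$, equation \eqref{BS} reads
\[
c_j=-\frac{v_j(t)}{1+v_j(t)g_j(E)}\sum_{i\in W\setminus\{j\}}R(E)(j,i)\,c_i.
\]
Let $\varpi_j=e^{-\dist(j,[0,N])/2}$. For $j\in W$, \eqref{res} gives
\[
\sum_{i\in W\setminus\{j\}}|R(E)(j,i)|\,\varpi_i\le e^{o(\ell)-d/2}\varpi_j.
\]
By \eqref{nonres}, the system for $(c_j)_{j\in W\setminus\mathcal C}$ is thus a contraction in the norm $\max|c_j|/\varpi_j$. Its solution is continuous in $t$ and satisfies $|c_j|\le e^{-d/3}\varpi_j$.

For $j\in\mathcal C$ it follows that $u_j=c_jg_j(E)+O(e^{-d/3})$. Since $g_j\ge1$ and $g_j'\le e^{o(\ell)}$ on $[\delta_n,E]$, the numbers
\[
t_j'=\frac1{g_j(\delta_n)}-\frac{c_j}{u_j}\qquad(j\in\mathcal C)
\]
satisfy $|t_j'|\le\tau^3e^{o(\ell)}\le\tau^2$. By Brouwer's theorem the map $t\mapsto t'$ has a fixed point. At this point \eqref{BS} also holds on $\mathcal C$, by \eqref{vj}. We fix this $t$ and set $h^*=h^t$.

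\emph{Step 4: transport.} Replace $u$ by $\delta_{n-1}u$. By \eqref{res} and $\sum_{\mathcal C}c_j\le3$,
\[
u_j\ge c_j/2\quad(j\in\mathcal C),\qquad\norm u\le10,\qquad|u_j|\le e^{o(\ell)}\varpi_j\quad(j\in\Z).
\]
Let $I=[-d,N+d]$, so that $\norm{u1_{\Z\setminus I}}\le1/10$. Every point of $I$ is within $\ell^{1+o(1)}$ of $\mathcal C$, and $u$ solves an eigenvalue equation whose one-step matrices have norm at most $C/\varepsilon$. For fixed $\varepsilon$, this gives $u_j^2+u_{j+1}^2\ge\kappa^2$ on $I$ with $\ln(1/\kappa)=\ell^{1+o(1)}$.

Now suppose that $h_n=h^*$ on the zero set of $Z$, and hence at $y_j$ for $|j|\le3N$. By Lemma \ref{lem:flat}(c) and \eqref{seq},
\[
|V(y_j)-U_{n-1}(y_j)-v_j(t)|\le2e^{-N}+2\delta_{n+1}^{1/2}\qquad(-N\le j\le2N).
\]
Outside $[-N,2N]$ the norm of $u$ is at most $e^{-N/3}$. Since $b>1$ and $\nu\sigma>1$, there is a fixed $c'>0$ with
\[
\norm{(\mathcal H_V(x^{(n)})-E)u}\le\exp(-\ell^{1+c'}).
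\]
For large $n$, Lemma \ref{lem:lower} therefore applies at the energy $E/\varepsilon$, with $T_n=C(K)(\#I)^2\kappa^{-2}$.
\end{proof}

\subsection{The density of states}
Choose $O(r_{n+1}^{-\nu})$ points $z_\alpha$ such that the balls $z_\alpha+B_{n+1}$ cover $\T^\nu$. Let $\xi=\sum_\alpha\xi_\alpha\chi_{n+1}(\cdot-z_\alpha)$, where the $\xi_\alpha$ are independent and uniform on $[0,1]$.

\begin{lemma}\label{lem:dos}
Let $h^*$ and $Z$ satisfy \eqref{hZ}, and let $h_n=h^*+\tau_n^2Z\xi$. Then $\norm{h_n}_*\le\tau_n$. With probability at least $1/2$, for every choice of $h_{n+1},h_{n+2},\dots$, the density of states measure $\mathcal N$ of $\mathcal H_V$ satisfies
\begin{equation}\label{dos}
\mathcal N([E-\tau_n^8,E+\tau_n^8])\le C/d_{n+1}\quad\text{for all }E\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Write $\tau=\tau_n$ and $d=d_{n+1}$. The norm bound follows from Lemma \ref{lem:cut}. Call $x$ good if the eigenvalues of the restriction of $\mathcal H_{U_n}(x)$ to $[1,d]$ are more than $\tau^7$ apart.

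For $x$ outside a set of measure $1/d$, we have $Z(x+j\omega)\ge\tau$ for $1\le j\le d$. At each of these $d$ points some bump equals $1$, and no bump is nonzero at two of them. So the numbers $U_n(x+j\omega)$ are independent, with densities at most $\tau^{-3}$. All eigenvalues lie in $[-3,3]$. Apply Lemma \ref{lem:Minami} to $O(\tau^{-7})$ overlapping intervals of length $2\tau^7$. It shows that such an $x$ fails to be good with probability at most $C\tau d^2\le1/d$. By Fubini's theorem and Markov's inequality, with probability at least $1/2$ the set of $x$ that are not good has measure at most $4/d$.

On $[1,d]$ the perturbation $w_n[h_n]$ has rank at most one, and $\norm{V-V_{n+1}}_\infty\le\tau^8$. For good $x$, the restriction of $\mathcal H_V(x)$ to $[1,d]$ thus has at most two eigenvalues in any interval of length $2\tau^8$. For other $x$ it has at most $d$. Cutting $\Z$ into blocks of length $d$ changes the integrated density of states by $O(1/d)$, and \eqref{dos} follows.
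\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
\emph{Choice of the $h_n$.} Let $h_0=\tau_0^2\sin2\pi x_1$. For even $n\ge2$, take $h^*$ and $Z$ from Lemma \ref{lem:chain}, and then take $h_n$ from Lemma \ref{lem:dos} so that \eqref{dos} holds.

The odd steps ensure transversality. For odd $n$ take $Z=1$ and
\[
h^*=\tau_n^2\sum_{k=1}^{\nu+1}(a_k\cos2\pi kx_1+a_k'\sin2\pi kx_1),\qquad h_n=h^*+\tau_n^2\xi,
\]
where the $a_k,a_k'$ are uniform on $[0,1]$ and independent of each other and of $\xi$. The vector $F(x)=(\partial_1^kU_n(x))_{k=1}^{\nu+1}$ is Lipschitz in $x$ with constant $O(1)$. For fixed $x$ and $\xi$, the affine map $(a,a')\mapsto F(x)$ is onto, and $F(x)$ has density at most $C\tau_n^{-2\nu-2}$. Let $\eta=\tau_n^{2\nu+3}$. A union bound over an $\eta$-net of $\T^\nu$ shows that $\min_x|F(x)|\le\eta$ has probability at most
\[
C\eta^{-\nu}\eta^{\nu+1}\tau_n^{-2\nu-2}=C\tau_n.
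\]
So we can choose $h_n$ such that \eqref{dos} holds and $|F|>\tau_n^{2\nu+3}$ everywhere.

\emph{The Lyapunov exponent.} For $f=V/\varepsilon$, the Thouless formula gives
\[
L(E/\varepsilon)=\ln\frac1\varepsilon+\int\ln^+|E-E'|\,d\mathcal N(E')-\int_0^\infty\mathcal N\big((E-e^{-t},E+e^{-t})\big)\,dt.
\]
Since $\tau_n^8=e^{-56\ell_n}$, \eqref{dos} bounds the last integral by $56\ell_1+C\sum_{n\ge1}\ell_{n+1}/d_{n+1}$. This bound does not depend on $\varepsilon$, so $\inf L\ge1$ for small $\varepsilon$. The same estimate shows that the last integral converges uniformly in $E$. Hence $L$ is continuous.

\emph{Transversality.} Let $x\ne0$, and take an odd $n$ with $|x|>2r_{n+1}$. Near $x$ we have $V-U_n=\sum_{k>n}h_k$, and this sum has norm at most $2\tau_{n+1}=o(\tau_n^{2\nu+3})$. So one of $\partial_1V(x),\dots,\partial_1^{\nu+1}V(x)$ is nonzero.

For $x=0$, let $G=\mathcal H_{V_n}^{-1}$ and $\psi_j=G_j/G_0$ on $B_n$. By $(P_n)$ we have $\psi_0=1$, $\norm{\psi_j}_{B_n}\le1$ and $\norm{1/G_0}_{B_n}\le2\delta_n$. Moreover,
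\[
\varepsilon(\psi_{j+1}+\psi_{j-1})+V_n(\cdot+j\omega)\psi_j=1_{j=0}/G_0.
\]
On the balls $B_0\pm\omega$ and $B_0\pm2\omega$ we have $V_n=\delta_0+h_0+O(\tau_1)$ in $C^1$ for $n\ge1$. Use the equation for $j=\pm2$, then for $j=\pm1$, and then for $j=0$. In $C^1(B_n)$, with constants that depend on $r_0$ but not on $\varepsilon$ or $n$, this gives
\[
\psi_{\pm2}=O(\varepsilon),\qquad\psi_{\pm1}=-\frac\varepsilon{V_n(\cdot\pm\omega)}+O(\varepsilon^2),\qquad V_n=\sum_\pm\frac{\varepsilon^2}{V_n(\cdot\pm\omega)}+O(\varepsilon^3+\delta_n).
\]
Letting $n\to\infty$, we get
\[
\partial_1V(0)=-\varepsilon^2\sum_\pm\frac{\partial_1V(\pm\omega)}{V(\pm\omega)^2}+O(\varepsilon^3).
\]
Both numbers $\partial_1V(\pm\omega)$ equal $2\pi\tau_0^2\cos2\pi\omega_1+O(\tau_1)$, and $\cos2\pi\omega_1\ne0$ because $\omega_1$ is irrational. So $\partial_1V(0)\ne0$ for small $\varepsilon$.

\emph{Transport.} Fix $\varepsilon$ small enough for all of the above. Lemma \ref{lem:chain} for large even $n$, together with Lemma \ref{lem:baire}, gives $\beta^+_{\ln}(p)\ge\nu\sigma$ for all $p>0$ on a dense $G_\delta$ set of phases. The reverse inequality follows from Theorem \ref{thm:one}(2) if $\nu=1$, and from Theorem \ref{thm:multi}(1) if $\nu>1$. \qed

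\end{document}
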